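\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\begin{document}
\title{Exact bounds on the superfluid response of two-dimensional dipolar stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinti and Boninsegni [arXiv:2003.09678] have argued, from simulations of a few small systems, that the superfluid signal reported for striped two-dimensional dipolar bosons is a finite-size effect of independent chains. We replace this argument with exact inequalities, valid for any particle number and any interaction within and between stripes. If stripes exchange no particles, their joint winding distribution is dominated by that of independent rigid chains. The Luttinger-liquid scaling function, far from failing for short chains, is then an optimal upper bound for each stripe, and any apparent transition temperature vanishes at least as fast as $\ln L/L$ with the linear size $L$. We also allow for exchange, and prove that a sufficiently small but finite density of it still leaves no superfluid response, in either direction, in the thermodynamic limit. The bounds account for the published one-dimensional simulations, and provide a parameter-free test of the chain interpretation.
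\end{abstract}

\maketitle
\noindent
Bombin, Mazzanti and Boronat (Ref.~\onlinecite{bmb}, henceforth BMB) reported a Berezinskii-Kosterlitz-Thouless (BKT) transition in the striped phase of two-dimensional (2D) bosons with tilted dipoles. They rejected a one-dimensional (1D) explanation because their superfluid fraction exceeds the Luttinger-liquid prediction. Cinti and Boninsegni, who had found no transverse response in the same system \cite{cb}, attributed the signal to short, independent chains (Ref.~\onlinecite{comment}, henceforth the Comment). They simulated chains of 8 to 32 particles, and held that the Luttinger formula is asymptotic and cannot be used at such sizes. BMB have maintained their conclusion \cite{reply}.

Neither argument controls the interaction between stripes or the effect of occasional exchanges. The formula in dispute comes from an effective low-energy theory \cite{ps,dma,glyde}. The closest exact results known to us bound equilibrium currents \cite{vignale,watanabe}, and do not give the finite-temperature winding statistics. Here we bound those statistics for the microscopic Hamiltonian. We use imaginary twists, an idea going back to McBryan and Spencer \cite{ms}, together with a Peierls argument.

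We set $\hbar=m=k_B=1$ and $\beta=1/T$, and measure lengths in units of the dipolar length. The $N$ bosons move in a periodic $L_x\times L_y$ box, at density $n$, with stripes along $x$. The Hamiltonian is $H=-\frac12\sum_i\nabla_i^2+V$. We only require that $V$ be bounded below and continuous away from contact, as it is for dipoles tilted up to the collapse angle. In terms of the total winding numbers \cite{pc},
\begin{equation}
\rho_S^\parallel=\Gamma_x\langle W_x^2\rangle,\quad
\rho_S^\perp=\Gamma_y\langle W_y^2\rangle,\quad
\Gamma_{x,y}=\frac{L_{x,y}^2T}{N},
\end{equation}
and $\rho_S$ is the average of the two fractions.

To describe stripes that do not exchange, divide the particles into $p$ groups of $q$. Choose any open set $\Omega$ of configurations that is symmetric under permutations within each group. For example, the groups may be required to be the clusters formed by linking particles closer than a given distance. The {\em restricted ensemble} consists of the world lines that stay in $\Omega$ and permute only within groups. If $\Omega$ divides a configuration into stripes in just one way, up to their numbering, this is the Bose ensemble conditioned on the absence of exchange. The stripes may bend, move and interact with any strength.

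Each stripe then has its own winding number $w_k$ along $x$, and $W_x=\sum_kw_k$. Define
\begin{align}
&\gamma=\frac{L_x^2T}{q},\quad g(w)=e^{-\gamma w^2/2},\quad
\vartheta(t)=\sum_{w\in\mathbb Z}g(w)e^{iwt},\nonumber\\
&\Theta(\gamma)=\frac{\gamma}{\vartheta_0}\sum_{w\in\mathbb Z}w^2g(w),\qquad \vartheta_0=\vartheta(0).
\end{align}
Here $\Theta$ is the Luttinger formula, Eq.~(6) of BMB. Our results are as follows.

(i) For all $p$, $q$, $T$, $V$ and $\Omega$, the joint distribution of the windings obeys
\begin{equation}\label{dom}
P(w_1,\dots,w_p)\le P(0,\dots,0)\prod_{k}g(w_k).
\end{equation}
The same holds for the marginal distribution of any subset of the stripes.

(ii) For $\gamma\ge1$ \cite{notegamma}, and with $h=\sum_{w\ge1}wg(w)\approx e^{-\gamma/2}$,
\begin{align}
\gamma\langle w_k^2\rangle&\le\Theta(\gamma),\label{one}\\
\rho_S^\parallel&\le\Theta(\gamma)+2\gamma(p-1)h^2.\label{all}
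\end{align}
With $G=\int_0^{2\pi}\vartheta(t)^p\,dt/2\pi$, one also has
\begin{equation}\label{lp}
\rho_S^\parallel\le\Theta(\gamma)\,\frac{\vartheta_0^{\,p}}{1+\vartheta_0^{\,p}-G}
\end{equation}
whenever the right-hand side is at most $\gamma/p$. For every $\gamma$, the free energy cost of arbitrary phase twists $\bm\theta=(\theta_1,\dots,\theta_p)$ on the stripes obeys
\begin{equation}\label{free}
F(\bm\theta)-F(0)\le pT\ln[\vartheta_0/\vartheta(\pi)].
\end{equation}
Inequalities (\ref{dom}), (\ref{one}) and (\ref{free}) are optimal for all $p$ and $q$. Inequality (\ref{all}) is optimal up to a relative correction of order $pe^{-\gamma/2}$.

(iii) In the unrestricted Bose ensemble, a finite superfluid response in the thermodynamic limit requires exchange along a path spanning the system. The precise statement is Eq.~(\ref{perc}) below.

We begin with the inequality on which these results rest. Give stripe $k$ a real twist $\theta_k$ and a smooth real vector field ${\bf A}^{(k)}({\bf r})$, and write ${\bf A}_i={\bf A}^{(k)}({\bf r}_i)$ for its particles. Let $Z(\bm\theta,{\bf A})$ be the restricted path integral with the additional weight
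\[
\exp\Big(i\bm\theta\cdot{\bf w}+\sum_i\int{\bf A}_i\cdot d{\bf r}_i\Big).
\]
By the Feynman-Kac formula it equals ${\rm Tr}\,e^{-\beta(K+iB)}$, where
\begin{align}
K&=\tfrac12\sum_i\bm\Pi_i^2+V-\tfrac12\sum_i{\bf A}_i^2,\nonumber\\
B&=\tfrac12\sum_i(\bm\Pi_i\cdot{\bf A}_i+{\bf A}_i\cdot\bm\Pi_i),
\end{align}
and $\bm\Pi_i=-i\nabla_i-\theta_k\hat{\bf x}/L_x$. Both $K$ and $B$ are Hermitian.

Suppose first that $V$ is bounded and that there is no constraint. Then $e^{-\beta(K+iB)}$ is the strong limit of $(e^{-\beta K/j}e^{-i\beta B/j})^j$ as $j\to\infty$. The second factor is unitary, so by H\"older's inequality this product has trace norm at most ${\rm Tr}\,e^{-\beta K}$. The trace norm cannot increase in the limit, and we obtain the standard inequality $|{\rm Tr}\,e^{-\beta(K+iB)}|\le{\rm Tr}\,e^{-\beta K}$. It extends to singular $V$ and to the constraint $\Omega$ by approximation \cite{notelimit}. Hence, if $\frac12\sum_i{\bf A}_i^2\le E$ throughout $\Omega$,
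\begin{equation}\label{key}
|Z(\bm\theta,{\bf A})|\le e^{\beta E}Z(\bm\theta,0).
\end{equation}
The same {\em real} twist appears on both sides. This is what makes the bounds below sharp.

To prove (i), take ${\bf A}^{(k)}=a_k\hat{\bf x}/L_x$, so that $\beta E=|{\bf a}|^2/2\gamma$. Let $Z_{\bf w}$ be the weight of the sector with windings ${\bf w}$. Then $Z_{\bf w}e^{{\bf a}\cdot{\bf w}}$ is a Fourier coefficient of $Z(\bm\theta,{\bf A})$, and Eq.~(\ref{key}) gives
\begin{equation}
Z_{\bf w}e^{{\bf a}\cdot{\bf w}}\le e^{|{\bf a}|^2/2\gamma}\int\frac{d^p\theta}{(2\pi)^p}Z(\bm\theta,0)
=e^{|{\bf a}|^2/2\gamma}Z_{\bf 0}.
\end{equation}
The choice ${\bf a}=\gamma{\bf w}$ yields Eq.~(\ref{dom}). For a subset of the stripes, set $\theta_k=a_k=0$ on all the others.

Turning to (ii), put $v=\Theta/\gamma$, which is at most 1 for $\gamma\ge1$ \cite{notegamma}. Since $w^2-v\ge0$ for $w\ne0$, the one-stripe case of (i) gives
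\[
\langle w_k^2\rangle-v\le P(w_k=0)\sum_w(w^2-v)g(w)=0,
\]
which is Eq.~(\ref{one}). For $k\ne l$, keep only the terms with $w_kw_l>0$. The two-stripe case then gives $\langle w_kw_l\rangle\le2h^2$. Because $\rho_S^\parallel=(\gamma/p)\langle W_x^2\rangle$, Eq.~(\ref{all}) follows.

For Eq.~(\ref{lp}), let $s=pv\vartheta_0^{\,p}/(1+\vartheta_0^{\,p}-G)$, which is at most 1 by assumption. The sum of $\prod_kg(w_k)$ over all ${\bf w}$ with $W_x=0$ is $G$. Therefore
\[
\sum_{{\bf w}:\,W_x\ne0}(W_x^2-s)\prod_kg(w_k)=pv\vartheta_0^{\,p}-s(\vartheta_0^{\,p}-G)=s.
\]
In $\langle W_x^2\rangle-s$, discard the negative terms with $W_x=0$ and ${\bf w}\ne{\bf 0}$, and apply Eq.~(\ref{dom}) to those with $W_x\ne0$. This leaves $\langle W_x^2\rangle-s\le-sP({\bf 0})+sP({\bf 0})=0$, as claimed.

Equation (\ref{free}) uses Stahl's theorem \cite{stahl}: for Hermitian matrices $C$ and $D$, the function $t\mapsto{\rm Tr}\,e^{C+tD}$ is the Laplace transform of a positive measure. This property survives finite pointwise limits, so for bounded $V$ it survives the removal of a plane-wave cutoff. Fix all twists except $\theta_k=t$. The partition function is $e^{-t^2/2\gamma}$ times a trace of the above form, with $D$ proportional to the momentum of stripe $k$. It thus equals $\int e^{-(t-\phi)^2/2\gamma}d\nu(\phi)$ with $\nu\ge0$.

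This function is $2\pi$-periodic, and so is $\nu$, by uniqueness of the Laplace transform. Poisson summation now expresses it as a positive superposition of translates of $\vartheta$. As $0<\vartheta(\pi)\le\vartheta(t)\le\vartheta_0$, changing one twist lowers the partition function by at most the factor $\vartheta(\pi)/\vartheta_0$. Changing the $p$ twists in turn proves Eq.~(\ref{free}), which again passes to singular $V$ and to $\Omega$ \cite{notelimit}.

To see that the bounds cannot be improved, consider an isolated, translation-invariant chain, and separate its center of mass \cite{bloch}. An internal state carries a label $\kappa$, and is compatible with total momenta $2\pi(\kappa+qj)/L_x$, $j\in\mathbb Z$. Summing over $j$ gives a factor proportional to $\vartheta(\theta-2\pi\kappa/q)$. Consequently,
\begin{equation}\label{int}
P(w)/P(0)=g(w)\,\langle\cos(2\pi\kappa w/q)\rangle_{\rm int},
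\end{equation}
where the thermal average is over internal states. The internal ground state is unique and has $\kappa=0$.

For hard rods of length $b$, all internal energies scale as $(L_x-qb)^{-2}$, so the average tends to 1 at close packing. In that limit $p$ decoupled chains give equality in Eqs.~(\ref{dom}) and (\ref{one}), and in Eq.~(\ref{free}) at $\theta_k=\pi$. They also have $\rho_S^\parallel=\Theta$. Equation (\ref{int}) shows that $\Theta$ is accurate whenever the internal motion is frozen, however few the particles.

The transverse response is much smaller. Suppose that each stripe always fits in a band narrower than $L_y/2$. Its center of mass then closes on itself modulo $L_y$, so $W_y$ is a multiple of $q$. The proof of (i), with a common twist along $y$ on all particles, gives $P(W_y)\le e^{-\Gamma_yW_y^2/2}$. Hence
\begin{equation}\label{perp}
\rho_S^\perp\le2\Gamma_yq^2\sum_{j\ge1}j^2e^{-\Gamma_yq^2j^2/2}.
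\end{equation}

These inequalities limit any apparent BKT transition. Take a square box with $q\ge p\ge2$, so that $\gamma=pT/n$, and let
\begin{equation}\label{tx}
T\ge(2n/p)\ln(3p).
\end{equation}
Then $e^{-\gamma/2}\le1/(3p)\le1/6$, so that $v\le2.04\,e^{-\gamma/2}$ and $h\le1.01\,e^{-\gamma/2}$. Equation (\ref{all}) gives $\langle W_x^2\rangle\le0.91$. Since $\Gamma_yq^2\ge\gamma q$, Eq.~(\ref{perp}) gives $\langle W_y^2\rangle\le0.23$. The sum is less than $4/\pi$, so $\rho_S$ lies below the universal jump line $2T/(\pi n)$ \cite{nk}.

Any crossing of that line therefore occurs below the temperature (\ref{tx}), which is of order $\ln L/L$. Decoupled rigid chains cross at $T\approx(2n/p)\ln(\pi p/2)$, so this is sharp to leading order.

We now allow exchange. The full Bose ensemble is the case $p=1$, $q=N$, for which Eq.~(\ref{key}) gives $\langle e^{aW_x}\rangle\le e^{a^2/2\Gamma_x}$. Averaging over a Gaussian $a$ of variance $3\Gamma_x/4$ yields $\langle e^{3\Gamma_xW_x^2/8}\rangle\le2$. By Jensen's inequality, an event of probability $\eta$ then contributes at most
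\begin{equation}\label{eta}
\Delta(\eta)=\tfrac83\,\eta\ln(2/\eta)
\end{equation}
to $\rho_S^\parallel$, and likewise to $\rho_S^\perp$. In particular, let $\eta$ be the probability that the world lines fall outside the restricted ensemble, and let $\rho_S^{(0)}$ be the response within it. Then
\begin{equation}\label{mix}
\rho_S\le(1-\eta)\rho_S^{(0)}+\Delta(\eta).
\end{equation}

In a large system some exchange always occurs, and a local statement is needed. Tile the box with $n_x\times n_y$ blocks of size $X\times Y$, with $n_x,n_y\ge4$ even, and put $\ell=\min(n_x,n_y)$. Cut each horizontal band of blocks into $M$ equal rows. A {\em cell} is a $2\times2$ group of blocks, so cells overlap and form an $n_x\times n_y$ square lattice.

Fix an integer $Q$. Call a cell {\em sealed} if it never holds more than $Q$ particles, and if its upper and lower halves each contain a row that no world line touches across the width of the cell. Otherwise call it {\em leaky}. A {\em path} is a sequence of $\ell$ distinct cells, each a nearest or next-nearest neighbor of the preceding one. Let ${\cal L}$ be the event that at least half of the cells of some path are leaky.

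Result (iii) states that, if $\gamma_c\equiv X^2T/Q\ge60+4\ln M$, then
\begin{equation}\label{perc}
P\big[(W_x,W_y)\ne(0,0)\big]\le P({\cal L})+n_xn_y2^{-\ell}.
\end{equation}
When $Y$ is of the order of the stripe spacing and $Q$ is proportional to $nXY$, the condition asks that $X$ be a large multiple of the thermal length $\lambda/T$, with $\lambda$ the linear density.

The proof has three steps. First, call a sealed cell {\em active} if its left or right half contains two rows, untouched across that half, between which a nonzero net number $J$ of world lines passes. There are at most $8M^2$ choices for the half, the two rows and the sign $\sigma$ of $J$.

Given such a choice, take ${\bf A}=\sigma\gamma_c\,\chi(y)\varphi'(x)\hat{\bf x}$. Here $\varphi$ rises from 0 to 1 across the half, with maximum slope arbitrarily close to $1/X$. The function $\chi$ equals 1 between the two rows and falls to zero inside them. Let $\Omega$ require that these rows be empty across the half, and that the cell hold at most $Q$ particles. For world lines in $\Omega$,
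\[
\sum_i\int{\bf A}\cdot d{\bf r}_i=\gamma_c\sigma J,
\]
while $\beta E=\gamma_c/2$. By Eq.~(\ref{key}), the probability of staying in $\Omega$ with $\sigma J\ge1$ is at most $e^{-\gamma_c/2}$.

For nonoverlapping cells we add the fields, whose supports are disjoint, and intersect the sets $\Omega$. Thus any $j$ given nonoverlapping cells are all active with probability at most
\begin{equation}\label{act}
(8M^2e^{-\gamma_c/2})^j\le2^{-40j}.
\end{equation}

Second, call a cell {\em quiet} if it is sealed and not active. In a quiet cell, any two points on rows untouched across a half can be joined by a curve with zero net crossing by world lines. One moves vertically to a row untouched across the whole cell, along that row, and vertically again. Two quiet cells that are nearest neighbors share such a point. A circuit of quiet cells therefore gives a closed curve, homotopic to it, with zero net crossing.

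Suppose that no path consists entirely of cells that are not quiet. Then no cluster of such cells, connected through nearest or next-nearest neighbors, wraps around the torus. By the usual lattice duality \cite{dual}, the quiet cells contain nearest-neighbor circuits in two independent homology classes. The world lines have zero intersection number with both, so $W_x=W_y=0$.

Third, suppose that the winding is nonzero and that ${\cal L}$ does not occur. Then some path has at least $\ell/2$ active cells. At least $\ell/8$ of them have the same parities of both coordinates, and so do not overlap. There are at most $n_xn_y8^\ell$ paths, each with $2^\ell$ subsets. By Eq.~(\ref{act}), the total probability is at most $n_xn_y16^\ell\,2^{-5\ell}$. This proves Eq.~(\ref{perc}).

Assume now that leaks are rare, in the sense that any $j$ given nonoverlapping cells are all leaky with probability at most $2^{-40j}$. This allows a finite density of exchanges. The same count gives $P({\cal L})\le n_xn_y2^{-\ell}$. By Eq.~(\ref{eta}), {\em both} superfluid fractions then vanish exponentially with the linear size, at fixed aspect ratio. No assumption has been made on the Luttinger parameter or on positional order. The numerical constants are crude.

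We next compare with the published numbers. Table~\ref{tab} lists the four 1D simulations of the Comment. Every value agrees with $\Theta$ within its quoted uncertainty. This includes the chain of 32 particles, which was offered there as evidence against the formula. The large response of short chains is thus confirmed, but it is exactly what the formula predicts.

\begin{table}[t]
\caption{\label{tab}The 1D simulations of Ref.~\onlinecite{comment}, compared with the bound (\ref{one}). Here $\gamma=qT/\lambda^2$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$q$&$\lambda$&$T$&$\gamma$&$\Theta(\gamma)$&Ref.~\onlinecite{comment}\\ \hline
8&20.24&128&2.50&0.988&0.98(2)\\
8&14.6&72&2.70&0.980&$\approx1$\\
12&14.6&60&3.38&0.933&0.95(4)\\
32&14.6&30&4.50&0.786&0.74(6)
\end{tabular}
\end{ruledtabular}
\end{table}

At $n=256$, BMB quote a transition at $T=0.49(4)\,n$, where the universal jump requires $\rho_S=0.31$. For a square box with $N=135$, taking $p=9$ and $q=15$, one has $\gamma=4.41$ and $\Theta/2=0.40$. Decoupled chains can therefore produce a signal of the required size, in support of the Comment.

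At $n=128$ the situation is different. BMB quote $\lambda=14.6$ and a transition at $T=0.60(7)\,n$, with $\rho_S=0.38(4)$. For their system of $N=209$ particles we take the commensurate arrangement $p=11$, $q=19$. At $T=0.60\,n$ this gives
\[
\gamma=6.85,\quad\Theta=0.419,\quad\vartheta_0^{\,p}=2.004,\quad G=1.119.
\]
Equation (\ref{lp}) applies and yields $\rho_S^\parallel\le0.446$, while the bound (\ref{perp}) is negligible. Hence $\rho_S^{(0)}<0.224$, whatever the interaction between stripes.

A value as large as 0.38 in that system, at that temperature, cannot come from stripes that do not exchange. By Eq.~(\ref{mix}) it requires $\eta>0.01$. We have not reanalyzed the raw data of BMB. However, any measured excess over Eq.~(\ref{lp}) must be ascribed to exchange, to a breakup of the stripes, or to sampling error. It cannot be ascribed to the shortness of the chains.

In summary, the finite-size argument of the Comment can be made exact, and extended from independent chains to arbitrarily interacting stripes of any size. Such stripes have a response bounded essentially by $\Theta(\gamma)$, and can only imitate a BKT transition at a temperature that vanishes in the thermodynamic limit. Sufficiently rare exchanges do not make them superfluid. The objection to the Luttinger formula, on the other hand, should be dropped, since the formula supplies a rigorous test.

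Our results concern $T>0$. They do not determine whether the striped ground state is insulating, nor whether leaks are rare enough at the densities simulated so far. We also do not know whether the correction term in Eq.~(\ref{all}) can be removed.

\begin{thebibliography}{99}
\bibitem{notelimit} Remove from $\Omega$ the contact points, which world lines almost surely avoid, and let $d$ be the distance from the complement of $\Omega$. Replace $V$ by $\min\{U,V+\delta\,d^{-3}\}$, set equal to $U$ outside $\Omega$. This potential is bounded and continuous. Let $U\to\infty$ and then $\delta\to0$. All the traces are path integrals, which converge by dominated convergence. Paths that leave $\Omega$ drop out, because Brownian paths are H\"older continuous with an exponent larger than $1/3$, so that $\int d^{-3}d\tau$ diverges for them.
\end{thebibliography}

\end{document}
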